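\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\newtheorem*{out}{Outline}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Sharp quantization of hypercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

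\begin{abstract}
Catanzaro, Chernyak and Klein proved that, for a CW complex with a homological gap, the analytical hypercurrent of a good protocol has a rational low temperature limit. We remove the gap condition and determine the exact domain and the exact rate of quantization. Both are governed by an explicit piecewise linear function on the space of weights, the {\it activation energy.} When there is a gap, the limit is a linking number, and it agrees with the topological hypercurrent of every robust protocol. For real analytic protocols the limit exists with no genericity assumption, but it can be transcendental.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Chernyak, Klein and Sinitsyn \cite{CKS13} studied a random walk on a finite graph whose rates are driven slowly around a loop. They showed that the average current generically tends to an integer homology class at low temperature. They also showed that the loops for which the limit is stable are exactly those which avoid a discriminant of codimension two. A description by winding numbers appears in \cite{CKS12}. Catanzaro, Chernyak and Klein \cite{CCK16} proved rational quantization for good loops of weights in two contiguous dimensions of a CW complex, and remarked that it extends to robust ones.

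In \cite{CCK20} the latter authors passed to weights in an interval of dimensions $[p,q]$ and introduced the hypercurrent. Their Quantization Theorem says that the analytical hypercurrent converges to the topological one, up to chain homotopy. It has two hypotheses. The interval must be a {\it gap}, meaning that $H_k(X;\R)=0$ for $p<k<q$. The protocol must be {\it good}, meaning that at each of its points the weights of some dimension are pairwise distinct. The topological hypercurrent is extended in \cite[\S8]{CCK20} to the larger class of {\it robust} protocols, but convergence is not proved for these.

In this paper we drop both hypotheses. We find the largest open set of weights over which the limit always exists, and we find the rate of convergence.

\subsection{Analytical hypercurrents without a gap}
Let $X$ be any finite CW complex, let $0\le p<q$, and put $n=q-p$. Coefficients are real. For $0\le j\le n$ let $\bar C_j=C_{p+j}(X)$; we say that its basis cells have {\it degree} $j$. Let $\M_j$ be the space of real functions on these cells. A {\it weight} is a point $W=(W_0,\dots,W_n)$ of
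\[
\M=\M_0\times\cdots\times\M_n\,,
\]
and a {\it protocol} is a smooth map $\gamma\colon\Sigma\to\M$.

Put $B_j=\partial\bar C_{j+1}$ for $0\le j<n$, and $H=B_{-1}=\bar C_0/B_0$. We write $\partial\colon\bar C_0\to H$ for the quotient map, and $Z_j$ for the kernel of $\partial\colon\bar C_j\to B_{j-1}$. Thus $Z_0=B_0$, and $[p,q]$ is a gap exactly when $Z_j=B_j$ for all $j<n$.

A weight defines an inner product in which the cells are orthogonal and the cell $e$ has squared norm $r_e=\exp W(e)$. Let
\[
s_j\colon B_{j-1}\to\bar C_j\qquad\text{and}\qquad P_j\colon\bar C_j\to B_j
\]
be the section of $\partial$ orthogonal to $Z_j$ and the orthogonal projection. Both are functions of $W_j$.

\begin{defn}
The forms $J_\ell\in\Omega^\ell(\M;\hom(H,\bar C_\ell))$, $0\le\ell\le n$, are given by
\[
J_0=s_0\,,\qquad J_\ell=s_\ell P_{\ell-1}\,dJ_{\ell-1}\,.
\]
\end{defn}

The operator $s_\ell P_{\ell-1}$ is the Moore--Penrose inverse of $\partial$. So $J_\ell$ is the least squares solution of minimal norm of the continuity equation $\partial J_\ell=dJ_{\ell-1}$; the recursion is the familiar one of homological perturbation theory. When there is a gap the equation holds exactly, and $\gamma^*J_\ell$, composed with $\bar C_0\to H$, is the analytical hypercurrent $\cJ^{\rm an}_\ell(\gamma)$ of \cite[\S9]{CCK20}.

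Fix a subspace $H'\subset H$ and a linear map $\pi\colon\bar C_n\to U$. They define an {\it observable}
\[
\lambda\colon\hom(H,\bar C_n)\to\hom(H',U)\,,\qquad\lambda F=\pi F|_{H'}\,.
\]
The two main cases are the identity and the {\it homological} observable, for which $H'=H_p(X)$ and $U=C_q(X)/B_q(X)\supset H_q(X)$. The {\it period} of a smooth singular $n$-cycle $z$ in $\M$ at inverse temperature $\beta$ is
\[
Q_\beta(z)=\lambda\int_{\beta z}J_n\,.
\]

\subsection{The activation energy}
A {\it tree} of degree $j$ is a set of cells $T$ with $\bar C_j=Z_j\oplus\R^T$. A {\it co-tree} of degree $j<n$ is a set of cells $L$ with $\bar C_j=B_j\oplus\R^L$. Let $s_T\colon B_{j-1}\to\bar C_j$ be the section of $\partial$ with image $\R^T$, and let $P_L\colon\bar C_j\to B_j$ be the projection along $\R^L$.

Write $W(T)=\sum_{e\in T}W(e)$. The {\it excess} $\exc(T)$ is $W(T)$ minus the least weight of a tree of the same degree, and $T$ is {\it minimal} if $\exc(T)=0$. The same terms apply to co-trees.

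Adapting a term of \cite{CCK20}, we call a choice
\[
\omega=(T_0,\dots,T_n;L_0,\dots,L_{n-1})
\]
of trees and co-trees of the indicated degrees an {\it orchard}. Its excess $\exc(\omega)$ is the sum of the excesses of its members. Given $W$, choose an orchard $\omega^\circ=(T^\circ_\bullet;L^\circ_\bullet)$ of excess zero. Put $\delta_j=s_{T_j}-s_{T_j^\circ}$ and
\begin{equation}\label{eq:g}
g(\omega)=s_{T_n}P_{L_{n-1}}\delta_{n-1}\cdots P_{L_0}\delta_0
\;-\;s_{T^\circ_n}P_{L^\circ_{n-1}}\delta_{n-1}\cdots P_{L^\circ_0}\delta_0\,.
\end{equation}

\begin{defn}\label{defn:E}
The {\it activation energy} of $W$ is
\[
E(W)=\min\{\exc(\omega):\lambda g(\omega)\ne0\}\in[0,\infty]\,.
\]
The {\it essential discriminant} is $\D=E^{-1}(0)$. For a cycle $z$, we let $E(z)$ be the minimum of $E$ on the support of $z$.
\end{defn}

The hyperplanes $W(e)=W(f)$, for distinct cells $e,f$ of equal degree, divide $\M$ and each $\M_j$ into relatively open convex cones, which we call {\it strata}. The strata of $\M_j$ of codimension zero and one are its {\it chambers} and {\it walls}.

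\subsection{Quantization}
Let $\Lambda\subset\hom(H,\bar C_n)$ be the abelian group generated by the products $s_{T_n}P_{L_{n-1}}s_{T_{n-1}}\cdots P_{L_0}s_{T_0}$. There are finitely many of these and they are rational, so $\Lambda$ is discrete.

\begin{bigthm}[Quantization]\label{bigthm:quant}
Let $X$ be any finite CW complex.
\begin{enumerate}
\item The function $E$ does not depend on the choice of $\omega^\circ$. Either it is identically infinite, or it is finite, continuous, piecewise linear and positively homogeneous. The set $\D$ is a closed union of strata of codimension at least $n+1$.
\item There is a class $Q_\infty\in H^n(\M\setminus\D;\hom(H',U))$ such that every smooth $n$-cycle $z$ in $\M\setminus\D$ satisfies
\[
|Q_\beta(z)-Q_\infty(z)|\le C_z\,\beta^ne^{-\beta E(z)}\,,\qquad\beta\ge1\,.
\]
\item If $z$ has integer coefficients, then $Q_\infty(z)\in\lambda(\Lambda)$.
\end{enumerate}
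\end{bigthm}

The next two results show that neither the domain nor the error term can be improved. Let $\Sigma$ be a closed oriented $n$-manifold. We regard a protocol $\gamma\colon\Sigma\to\M$ as an $n$-cycle.

\begin{bigthm}[Exact Domain]\label{bigthm:domain}
The following are equivalent.
\begin{itemize}
\item[(a)] $\gamma$ does not meet $\D$.
\item[(b)] As $\beta\to\infty$, $Q_\beta$ converges uniformly on a $C^\infty$-neighborhood of $\gamma$.
\item[(c)] $\sup_{\beta\ge1}|Q_\beta(\gamma')|<\infty$ for every protocol $\gamma'$ in a $C^0$-neighborhood of $\gamma$.
\end{itemize}
If $[p,q]$ is a gap, they are also equivalent to:
\begin{itemize}
\item[(d)] $\lim_{\beta\to\infty}Q_\beta$ exists and is constant on a $C^\infty$-neighborhood of $\gamma$.
\end{itemize}
\end{bigthm}

Applying (c) to a constant protocol, we see that every open set which meets $\D$ contains a protocol with unbounded periods.

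\begin{bigthm}[Exact Rate]\label{bigthm:rate}
Assume that $E$ is finite.
\begin{enumerate}
\item All $\gamma$ in a residual subset of $C^\infty(\Sigma,\M)$ avoid $\D$ and satisfy
\[
\limsup_{\beta\to\infty}\,\beta^{-1}\log|Q_\beta(\gamma)-Q_\infty(\gamma)|=-E(\gamma)\,.
\]
\item Every nonempty open subset of $\M$ contains the image of a protocol $\gamma\colon S^n\to\M\setminus\D$ such that, for some $\kappa>0$ and all large $\beta$,
\[
|Q_\beta(\gamma)-Q_\infty(\gamma)|\ge\kappa\,\beta^ne^{-\beta E(\gamma)}\,.
\]
\end{enumerate}
\end{bigthm}

\subsection{The gap case}
Each chamber has a unique minimal tree. For a co-oriented wall $w$, put $\delta(w)=s_{T_+}-s_{T_-}$, where $T_\pm$ are the minimal trees on its two sides. A product of walls $D=w_0\times\cdots\times w_n$ is a stratum of codimension $n+1$. We co-orient it by the normals to $w_n,\dots,w_0$, in that order, and put
\[
\delta(D)=\delta(w_n)\cdots\delta(w_0)\,.
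\]
The composition makes sense when there is a gap.

\begin{bigthm}[Robust Protocols]\label{bigthm:gap}
Assume that $[p,q]$ is a gap.
\begin{enumerate}
\item $E(W)=\min\{\sum_j\exc(T_j):\lambda(\delta_n\cdots\delta_0)\ne0\}$, and $\D$ is the union of the closures of the strata $D$ with $\lambda\delta(D)\ne0$.
\item If $\zeta$ is a generic $(n+1)$-chain in $\M$, and $\zeta\cdot D$ denotes the intersection number, then
\[
Q_\infty(\partial\zeta)=\sum_D(\zeta\cdot D)\,\lambda\delta(D)\,.
\]
\item Let $X$ be connected. On good protocols, $Q_\infty$ is $\lambda$ applied to the topological hypercurrent $\cJ$ of \cite{CCK20}. For the homological observable, every robust protocol avoids $\D$, and $Q_\infty$ is its hypercurrent $\check\cJ_{p,q}$.
\end{enumerate}
\end{bigthm}

\begin{rems}
(1). Over a field, a chain homotopy class is determined by its effect on homology. When there is a gap, the only part of this effect which depends on $\beta$ is the period in degree $n$. So Theorems \ref{bigthm:quant} and \ref{bigthm:gap}, with $\lambda$ the identity, recover the Quantization Theorem of \cite{CCK20} cycle by cycle. We do not use that theorem.
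\smallskip

\noindent(2). For graphs, the equivalence of (a) and (d) is the Representability Theorem of \cite{CKS13}.
\smallskip

\noindent(3). Without a gap, the periods take values in chains which need not be cycles (Example \ref{ex:theta}). We do not know whether (d) implies (a) in that generality.
\end{rems}

\subsection{Chains and degenerate protocols}
Our last two results need no gap. The first shows that one need not pass to cycles or to chain homotopy classes. Call a smooth simplex in $\M$ {\it generic} if each of its open faces is transverse to every stratum, and a chain generic if its simplices are. By Sard's theorem, almost every translate of a chain is generic.

\begin{bigthm}[Chain Level Quantization]\label{bigthm:chain}
If $\sigma$ is a generic $\ell$-simplex, $0\le\ell\le n$, then $\int_{\beta\sigma}J_\ell$ converges exponentially fast to the rational operator $J^c(\sigma)$ given by \eqref{eq:comb} below.
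\end{bigthm}

\begin{bigthm}[Real Analytic Protocols]\label{bigthm:analytic}
If $\Sigma$ and $\gamma$ are real analytic, then $Q_\beta(\gamma)$ converges as $\beta\to\infty$, whether or not $\gamma$ meets $\D$. The limit can be transcendental.
\end{bigthm}

\subsection{Examples}
In both examples $p=0$ and $\lambda$ is the identity.

\begin{ex}\label{ex:sphere}
Give $S^q$ the cell structure with two hemispheres $e^j_\pm$ in each dimension. The trees are single cells, and
\[
E(W)=\sum_{j=0}^q|W(e^j_+)-W(e^j_-)|\,.
\]
The proof in \cite[\S10]{CCK20} passes through an exponential estimate on each small simplex. Its exponent compares trees in a single degree, so here it sees one summand only.
\end{ex}

\begin{ex}\label{ex:theta}
Let $X$ have two vertices $v_0,v_1$, three edges $e_1,e_2,e_3$ from $v_0$ to $v_1$, and one $2$-cell $a$ with $\partial a=e_1-e_2$. Let $q=2$. There is no gap, and every weight is good, since there is only one $2$-cell. The two projections $P_L$ of degree one differ by $x\mapsto\pm(x_1+x_2)\partial a$. Hence
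\begin{multline*}
E(W)=|W(v_0)-W(v_1)|+|W(e_1)-W(e_2)|\\
+\bigl|W(e_3)-\min(W(e_1),W(e_2))\bigr|\,.
\end{multline*}
So $\D$ is a subspace of codimension three. By Theorem \ref{bigthm:domain}, goodness does not imply convergence once the gap condition is dropped. We check in Remark \ref{rem:theta} that $Q_\infty$ takes the value $\pm a$ on a sphere linking $\D$.
\end{ex}

\subsection{Summary}
The table compares the quantization theorems discussed above.

\begin{center}\small
\begin{tabular}{ccccc}
\hline\hline
Source & $q-p$ & $X$ & Protocols & Rate\\
\hline
\cite{CKS13} & $1$ & graph & exact domain & ---\\
\cite{CCK16} & $1$ & any & good & ---\\
\cite{CCK20} & any & with a gap & good & ---\\
this paper & any & any & exact domain & $\beta^ne^{-\beta E}$, sharp\\
\hline
\end{tabular}
\end{center}
\smallskip

We start, as \cite{CCK20} does, from a Kirchhoff decomposition. It gives the bound $|\lambda\,dJ_n|\le Ce^{-E}$ at once. The main point is that the exponent $E$ is exact, although without a gap different orchards contribute the same exponential and could cancel. We prove this using the valuations and initial forms of tropical geometry.

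\begin{out}
Sections \ref{sec:prelim} and \ref{sec:trees} contain the linear algebra and the facts about trees. In Section \ref{sec:chain} we prove Theorem \ref{bigthm:chain}. In Section \ref{sec:energy} we identify $E$ with the decay rate of $\lambda\,dJ_n$. Theorem \ref{bigthm:quant} is proved in Section \ref{sec:quant}, Theorem \ref{bigthm:gap} in Section \ref{sec:robust}, Theorems \ref{bigthm:domain} and \ref{bigthm:rate} in Section \ref{sec:sharp}, and Theorem \ref{bigthm:analytic} in Section \ref{sec:analytic}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

We write $e^*$ for the coordinate functional of a cell $e$, and $A_{fe}=f^*Ae$ for matrix entries. The symbol $dW$ denotes the diagonal matrix with entries $dW(e)$, and $\nabla_e$ is the partial derivative in $W(e)$. The degree is omitted when it is fixed. The value $\alpha(W)$ of a form at $W$ is an alternating function on the vector space $\M$, and $\alpha^\beta$ is the pullback of $\alpha$ along $W\mapsto\beta W$. Put
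\[
K_j=1-s_j\partial\,,\qquad\Pi_j=K_j-P_j\,,\qquad\theta_j=P_j\,ds_j\,,\qquad\Omega=\lambda\,dJ_n\,.
\]
Thus $K_j$ is the orthogonal projection onto $Z_j$, and $\Pi_j$ is the orthogonal projection onto the harmonic space $Z_j\cap B_j^\perp$.

\begin{lem}\label{lem:identities}
We have
\begin{gather*}
ds=-K\,dW\,s\,,\qquad dK=K\,dW(1-K)\,,\qquad dP=P\,dW(1-P)\,,\\
\theta=-P\,dW\,s\,,\qquad d\theta=-P\,dW\wedge\Pi\,dW\,s\,,\\
J_\ell=s_\ell\,\theta_{\ell-1}\wedge\cdots\wedge\theta_0\,.
\end{gather*}
If there is a gap, then $\theta_j=ds_j$ and $\partial J_\ell=dJ_{\ell-1}$.
\end{lem}

\begin{proof}
Let $G$ be the diagonal matrix with entries $r_e^{-1}$. The orthogonal section of a surjection $\Phi$ defined on $\bar C_j$ is
\begin{equation}\label{eq:section}
s=G\Phi^t(\Phi G\Phi^t)^{-1}\,.
\end{equation}
Since $dG=-dW\,G$, we get $ds=-(1-s\Phi)\,dW\,s$. With $\Phi=\partial$ this gives the formulas for $ds$ and $dK$. With $\Phi$ the quotient map to $\bar C_j/B_j$, it gives the one for $dP$. The formulas for $\theta$ and $d\theta=dP\wedge ds$ follow from $PK=P$ and $(1-P)K=\Pi$. The formula for $J_\ell$ follows by induction from $P_js_j=0$.

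If there is a gap, then $P_j=K_j$ for $j<n$, so $\theta_j=ds_j$. Both $\partial J_\ell$ and $dJ_{\ell-1}$ then equal $ds_{\ell-1}\wedge\cdots\wedge ds_0$.
\end{proof}

\section{Spanning trees and co-trees}\label{sec:trees}

The next formula is known. See \cite{Berg} and \cite{BT} for matrices, \cite{CCK15a} and \cite{CCK15b} for CW complexes, and \cite{EMO} for its use in products of Moore--Penrose inverses.

\begin{lem}\label{lem:kirchhoff}
There are constants $\mu_T,\mu_L>0$ such that, in each degree,
\[
s=\sum_T\rho_Ts_T\,,\qquad P=\sum_L\rho_LP_L\,,\qquad
\rho_T=\frac{\mu_Te^{-W(T)}}{\sum_{T'}\mu_{T'}e^{-W(T')}}\,,
\]
with $\rho_L$ defined in the same way.
\end{lem}

\begin{proof}
In the notation of \eqref{eq:section}, let $\Psi$ be any matrix of the same shape as $\Phi$. By the Cauchy--Binet formula,
\[
\det\bigl((\Phi+x\Psi)G\Phi^t\bigr)=\sum_T\det(\Phi_T+x\Psi_T)\det(\Phi_T)\,e^{-W(T)}\,.
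\]
The logarithmic derivative at $x=0$ is $\operatorname{tr}(\Psi s)=\sum_T\rho_T\operatorname{tr}(\Psi s_T)$, with $\mu_T=\det(\Phi_T)^2$. Apply this to the two surjections used above.
\end{proof}

Consequently
\begin{equation}\label{eq:rho}
\rho_T+|d\rho_T|\le Ce^{-\exc(T)}\,,
\end{equation}
and likewise for $\rho_L$. In particular $s$, $P$, $ds$ and $\theta$ are bounded on $\M$.

A chamber $c$ of $\M_j$ orders the cells of degree $j$ by weight. The {\it top cell} of a nonzero chain is the last cell in its support. We recall the greedy algorithm in the following form.

\begin{lem}\label{lem:greedy}
On a chamber $c$ there is a unique minimal tree $T(c)$. It consists of the cells which are not top cells of elements of $Z_j$. The same holds for co-trees, with $B_j$ in place of $Z_j$, and so $T(c)\subset L(c)$. For arbitrary $W_j$, the minimal trees and co-trees are the $T(c)$ and $L(c)$ with $W_j\in\bar c$.
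\end{lem}

\begin{proof}
Let $T$ be minimal at a point of $c$, and let $e\notin T$. Any other cell in the support of $e-s_T\partial e$ can be exchanged for $e$ to give a tree. So $e$ is the top cell of this element of $Z_j$. This yields $\dim Z_j$ top cells. There are no others, since chains with distinct top cells are independent.

If $W_j\in\bar c$, then $T(c)$ is minimal by continuity. Conversely, a minimal tree $T$ becomes the only one when the weights of its cells are lowered slightly, and it remains so under a smaller generic perturbation. Co-trees are treated identically.
\end{proof}

Let $w$ be a wall, co-oriented by $u=W(e)-W(f)$. Let $c_\pm$ be the adjacent chamber on which $\pm u>0$, and write $T_\pm=T(c_\pm)$ and $L_\pm=L(c_\pm)$. The two orders differ by transposing the consecutive cells $e$ and $f$. By Lemma \ref{lem:greedy}, either $T_-=T_+$, or $T_-$ is obtained from $T_+$ by replacing $f$ with $e$. The same holds for $L_\pm$.

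\begin{lem}\label{lem:wall}
$P_{L_+}\delta(w)=P_{L_-}\delta(w)$.
\end{lem}

\begin{proof}
We may assume $T_+\ne T_-$ and $L_+\ne L_-$. The image of $\delta(w)$ lies in $Z_j\cap\R^{T_+\cup\{e\}}$, which is spanned by $z=e-s_{T_+}\partial e$. Put $b=P_{L_+}e$. In the order $c_+$, both $z$ and $b$ have top cell $e$, with coefficient one. So $z-b$ is an element of $Z_j$ supported on cells of $L_+$ which come no later than $f$. As $f\in T_+$, it is not a top cell, and so it does not occur in $z-b$. Hence $z-b\in\R^{L_+\cap L_-}$, and $P_{L_\pm}z=b$.
\end{proof}

We denote the operator of Lemma \ref{lem:wall} by $\theta(w)$. It changes sign with the co-orientation.

\section{Chain level hypercurrents}\label{sec:chain}

\begin{lem}\label{lem:local}
Near any point of a chamber $c$ there is an $\epsilon>0$ such that, uniformly,
\[
s^\beta=s_{T(c)}+O(e^{-\epsilon\beta})\,,\qquad ds^\beta=O(e^{-\epsilon\beta})\,,\qquad\theta^\beta=O(e^{-\epsilon\beta})\,.
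\]
Near any point of a wall $w$ we have, in the same sense,
\[
ds^\beta=\delta(w)\,d\phi(\beta u)+O(e^{-\epsilon\beta})\,,\qquad
\theta^\beta=\theta(w)\,d\phi(\beta u)+O(e^{-\epsilon\beta})\,,
\]
where $\phi(t)=\mu_{T_+}e^t/(\mu_{T_-}+\mu_{T_+}e^t)$.
\end{lem}

\begin{proof}
The trees and co-trees which are not minimal at the point have excess at least $2\epsilon$ nearby. By \eqref{eq:rho}, deleting them from the sums of Lemma \ref{lem:kirchhoff} changes $s^\beta$ and $P^\beta$ by $O(\beta e^{-2\epsilon\beta})$ in the $C^1$ norm. This settles the case of a chamber.

On a wall with $T_+\ne T_-$ we have $W(T_-)-W(T_+)=u$. So what remains of $s^\beta$ is $s_{T_-}+\phi(\beta u)\delta(w)$, and this is also true if $T_+=T_-$. What remains of $P^\beta$ is a convex combination of $P_{L_+}$ and $P_{L_-}$. Now use Lemma \ref{lem:wall}.
\end{proof}

Let $\sigma\colon\Delta^\ell\to\M$ be generic. A {\it crossing} is a point $b\in\Delta^\ell$ at which none of $W_0,\dots,W_{\ell-1}$ is one-to-one. By transversality, $b$ is an interior point, and $\sigma(b)$ lies in a stratum
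\[
w_0\times\cdots\times w_{\ell-1}\times c_\ell\times\cdots\times c_n\,,
\]
where the $w_j$ are walls and the $c_j$ are chambers. Moreover, the defining functions $u_{\ell-1},\dots,u_0$ of the walls are coordinates near $b$. Let $\sgn(b)=\pm1$ be their orientation. The crossings form a closed discrete set, so they are finite in number. Define
\begin{equation}\label{eq:comb}
J^c(\sigma)=\sum_b\sgn(b)\,s_{T(c_\ell)}\,\theta(w_{\ell-1})\cdots\theta(w_0)\,.
\end{equation}
For $\ell=0$ this means $J^c(\sigma)=s_{T(c_0)}$.

\begin{proof}[Proof of Theorem \ref{bigthm:chain}]
Surround the crossings by small disjoint cubes $|u_j|<r$. Each factor of $J_\ell^\beta=s_\ell^\beta\,\theta^\beta_{\ell-1}\wedge\cdots\wedge\theta^\beta_0$ is $O(\beta)$. Near a point outside the cubes, one factor is exponentially small by Lemma \ref{lem:local}. By compactness, so is the integral over the complement of the cubes. On a cube, up to an exponentially small error, the integrand is
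\[
s_{T(c_\ell)}\,\theta(w_{\ell-1})\cdots\theta(w_0)\;d\phi_{\ell-1}(\beta u_{\ell-1})\wedge\cdots\wedge d\phi_0(\beta u_0)\,.
\]
Since $\phi_j(\beta r)-\phi_j(-\beta r)=1+O(e^{-r\beta})$, the theorem follows.
\end{proof}

\section{The activation energy}\label{sec:energy}

\subsection{Valuations}
An {\it exponential sum} is a finite sum $\sum a_me^{-m}$, where the $m$ are distinct integral linear forms on $\M$ and the $a_m$ are nonzero reals. Let $\cR$ be the ring of quotients of exponential sums whose denominators have positive coefficients. It is closed under the $\nabla_e$. It contains the $r_e^{\pm1}$ and the entries of $s$, $K$, $P$ and $\Pi$.

Fix $W\in\M$. Define $\nu=\nu_W$ on exponential sums by $\nu(\sum a_me^{-m})=\min m(W)$, with $\nu(0)=\infty$, and on quotients by subtraction. For nonzero $F\in\cR$,
\begin{equation}\label{eq:initial}
e^{\beta\nu(F)}F(\beta W+V)\longrightarrow F_W(V)\qquad(\beta\to\infty)\,,
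\end{equation}
locally uniformly in $V$, together with all derivatives. Here $F_W$ is obtained by keeping the terms of least $m(W)$ in the numerator and in the denominator. It is real analytic and not identically zero. Thus \eqref{eq:initial} characterizes $\nu(F)$, and it implies
\begin{gather*}
\nu(FF')=\nu(F)+\nu(F')\,,\qquad\nu(F+F')\ge\min(\nu(F),\nu(F'))\,,\\
\nu(\nabla_eF)\ge\nu(F)\,,\qquad |F|\le C|F'|\ \Longrightarrow\ \nu(F)\ge\nu(F')\,.
\end{gather*}
The function $W\mapsto\nu_W(F)$ is continuous, piecewise linear and positively homogeneous. As the denominator has positive coefficients,
\begin{equation}\label{eq:global}
|F(W)|\le C_F\,e^{-\nu_W(F)}\qquad\text{for all }W\in\M\,.
\end{equation}
For a matrix or a form with coefficients in $\cR$, let $\nu$ be the minimum over the coefficients. Then \eqref{eq:initial} and \eqref{eq:global} remain true.

We have $\nu(\rho_T)=\exc(T)$ and $\nu(\rho_L)=\exc(L)$. Suppose that $T$ and $L$ range over trees and co-trees of two {\it different} fixed degrees. Then the linear forms $W(T)+W(L)$ are distinct. So for real numbers $a_{T,L}$,
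\begin{equation}\label{eq:separate}
\nu\Bigl(\sum a_{T,L}\,\rho_T\rho_L\Bigr)=\min\{\exc(T)+\exc(L):a_{T,L}\ne0\}\,.
\end{equation}
The analogous formula holds for a sum over $T$ alone.

\subsection{Absence of cancellation}
The coefficients of $d\theta$ are differences of two products. The next lemma says that, taken together, they are as large as the products themselves.

\begin{lem}\label{lem:key}
Fix a degree $j<n$. Let $\xi$ be a row vector and $y$ a column vector over $\cR$, with $\xi P=\xi$ and $Py=0$. Put
\[
M_{fe}=\xi_f\Pi_{fe}y_e\,,\qquad N_{fe}=M_{fe}-M_{ef}\,.
\]
Then $\nu(M_{fe})\ge\nu(N)$ for all cells $e,f$ of degree $j$.
\end{lem}

\begin{proof}
Self-adjointness gives $r_fP_{fe}=r_eP_{ef}$ and $r_f\Pi_{fe}=r_e\Pi_{ef}$. Put $m_{fe}=\xi_fy_e-(r_f/r_e)\xi_ey_f$. Then
\begin{equation}\label{eq:m}
N_{fe}=\Pi_{fe}m_{fe}\,,\qquad\sum_fP_{fe}m_{fe}=(\xi P)_ey_e-\xi_e(Py)_e=\xi_ey_e\,.
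\end{equation}
By Lemma \ref{lem:identities},
\begin{align*}
\nabla_e\Pi_{fe}&=K_{fe}(1-K_{ee})-P_{fe}(1-P_{ee})\\
&=\Pi_{fe}(1-K_{ee})-P_{fe}\Pi_{ee}\,.
\end{align*}
Since $K_{ee}$ is bounded, it follows that $\nu(P_{fe}\Pi_{ee})\ge\nu(\Pi_{fe})$. By \eqref{eq:m} we have $M_{ee}=\sum_fP_{fe}\Pi_{ee}m_{fe}$, and therefore
\[
\nu(M_{ee})\ge\min_f\nu(\Pi_{fe}m_{fe})\ge\nu(N)\,.
\]

The Cauchy--Schwarz inequality gives $0\le\Pi_{fe}\Pi_{ef}\le\Pi_{ee}\Pi_{ff}$. Hence $|M_{fe}M_{ef}|\le|M_{ee}M_{ff}|$, and
\[
\nu(M_{fe})+\nu(M_{ef})\ge2\nu(N)\,.
\]
So one of $M_{fe}$ and $M_{ef}$ has valuation at least $\nu(N)$. They differ by $N_{fe}$, so the other does too.
\end{proof}

\subsection{The Kirchhoff decomposition}

\begin{thm}\label{thm:energy}
For every $W$ and every choice of $\omega^\circ$, we have
\[
\nu_W(\Omega)=E(W)\,.
\]
\end{thm}

\begin{proof}
Both sides are minima over the matrix entries of $\lambda$. So we may assume that $\lambda F=\pi Fh$, where $h\in H$ and $\pi$ is a linear functional.
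\smallskip

\noindent{\it Step 1: $\nu(\Omega)\ge E(W)$.} Since $\sum_Td\rho_T=0$, we have $ds_j=\sum_{T_j}d\rho_{T_j}\,\delta_j$. Writing $\varrho_\omega=\rho_{T_n}\rho_{L_{n-1}}\cdots\rho_{L_0}$, we obtain
\begin{equation}\label{eq:kirchhoffJ}
J_n=\sum_\omega s_{T_n}P_{L_{n-1}}\delta_{n-1}\cdots P_{L_0}\delta_0\;\varrho_\omega\,d\rho_{T_{n-1}}\wedge\cdots\wedge d\rho_{T_0}\,.
\end{equation}
The second product in \eqref{eq:g} does not depend on $T_n$ or on the $L_j$, and the sum of $\varrho_\omega$ over these is one. So if we substitute that product for the operator in \eqref{eq:kirchhoffJ}, we get a closed form. Hence
\begin{equation}\label{eq:kirchhoffO}
\Omega=\sum_\omega\lambda g(\omega)\;d\varrho_\omega\wedge d\rho_{T_{n-1}}\wedge\cdots\wedge d\rho_{T_0}\,.
\end{equation}
The term indexed by $\omega$ has valuation at least $\exc(\omega)$, which proves the inequality.
\smallskip

\noindent{\it Step 2: the coefficients of $\Omega$.} For cells $e'$ and $e$ of degrees $i$ and $i-1$, put $Y(e',e)=e'^*s_iP_{i-1}e$. At the two ends, put $Y(e_0,h)=e_0^*s_0h$ and $Y(\pi,e_{n-1})=\pi s_nP_{n-1}e_{n-1}$. Here and below $e_i$ is a cell of degree $i$.

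By the Leibniz rule, $\Omega$ is a signed sum of the forms
\[
\pi\,ds_n\wedge\theta_{n-1}\wedge\cdots\wedge\theta_0\,h\,,\qquad
\pi\,s_n\theta_{n-1}\wedge\cdots\wedge d\theta_j\wedge\cdots\wedge\theta_0\,h\quad(j<n)\,.
\]
No two of these share a monomial in the differentials $dW(e)$. So each has valuation at least $\nu(\Omega)$. By Lemma \ref{lem:identities}, the coefficients of the first are, up to sign,
\begin{equation}\label{eq:pathA}
(\pi K_ne_n)\,Y(e_n,e_{n-1})\cdots Y(e_0,h)\,.
\end{equation}
In the form containing $d\theta_j$, fix the cells $e_i$ for $i<n$, $i\ne j$. The corresponding coefficients are $\pm(M_{fe}-M_{ef})$, where $e,f$ have degree $j$ and
\begin{equation}\label{eq:pathB}
M_{fe}=\underbrace{Y(\pi,e_{n-1})\cdots Y(e_{j+1},f)}_{\xi_f}\;\Pi_{fe}\;\underbrace{Y(e,e_{j-1})\cdots Y(e_0,h)}_{y_e}\,.
\end{equation}
For $j=n-1$ we mean $\xi_f=Y(\pi,f)$, and for $j=0$ we mean $y_e=Y(e,h)$. We have $\xi P_j=\xi$ and $P_jy=0$, so Lemma \ref{lem:key} applies. We conclude that every product \eqref{eq:pathA} or \eqref{eq:pathB} has valuation at least $\nu(\Omega)$.
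\smallskip

\noindent{\it Step 3: $\nu(\Omega)\le E(W)$.} Let $\pi g(\omega)h\ne0$. Pass from the first product in \eqref{eq:g} to the second by changing one factor at a time, from the left. We find that one of the numbers
\begin{gather*}
\pi\,\delta_nP_{L_{n-1}}\delta_{n-1}\cdots P_{L_0}\delta_0\,h\,,\\
\pi\,s_{T^\circ_n}P_{L^\circ_{n-1}}\delta_{n-1}\cdots(P_{L_j}-P_{L^\circ_j})\,\delta_j\cdots P_{L_0}\delta_0\,h\qquad(j<n)
\end{gather*}
is nonzero. Write it as $\pi A_n\cdots A_0h$, where $A_0=\delta_0$, and where $A_i\colon\bar C_{i-1}\to\bar C_i$ is a signed sum of operators $s_TP_L$ with $T\in\{T_i,T_i^\circ\}$ and $L\in\{L_{i-1},L^\circ_{i-1}\}$. By Lemma \ref{lem:kirchhoff} and \eqref{eq:separate},
\begin{equation}\label{eq:entry}
e'^*A_ie\ne0\quad\Longrightarrow\quad\nu(Y(e',e))\le\exc(T_i)+\exc(L_{i-1})\,.
\end{equation}
The same holds at the two ends, with $\pi$ in place of $e'^*$, or with $h$ in place of $e$ and no co-tree.

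In the first case $A_n$ has image in $Z_n$, so $A_n=K_nA_n$. In the second case $A_j$ has image in $Z_j$ and $A_{j+1}$ vanishes on $B_j$, so $A_{j+1}A_j=A_{j+1}\Pi_jA_j$. Insert $K_n$ or $\Pi_j$ accordingly, and expand the matrix product as a sum over sequences of cells. The sum is a nonzero constant, so some term has valuation at most zero.

In that term all the entries of the $A_i$ are nonzero, and the factor $\pi K_ne_n$ or $\Pi_{fe}$ has valuation at most zero. By \eqref{eq:entry}, the product \eqref{eq:pathA} or \eqref{eq:pathB} with the same cells has valuation at most $\exc(\omega)$. Step 2 now gives $\nu(\Omega)\le\exc(\omega)$.
\end{proof}

So $E$ is infinite, at one point or at all points, exactly when $\Omega=0$. Otherwise \eqref{eq:initial} and \eqref{eq:global} give
\begin{equation}\label{eq:decay}
|\Omega(W)|\le Ce^{-E(W)}\,,\qquad e^{\beta E(W)}\Omega(\beta W+V)\longrightarrow\Omega_W(V)\,,
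\end{equation}
where $\Omega_W$ is a closed form which is not identically zero.

\section{The Quantization Theorem}\label{sec:quant}

\begin{proof}[Proof of Theorem \ref{bigthm:quant}]
If $\Omega=0$, then $\D$ is empty and all periods vanish by Stokes' theorem. Assume $\Omega\ne0$.
\smallskip

\noindent(1). The assertions about $E$ follow from Theorem \ref{thm:energy}, and so $\D$ is closed. By Lemma \ref{lem:greedy}, the orchards of excess zero depend only on the stratum of $W$. Hence $\D$ is a union of strata.

Let $W\in\D$, and choose $\omega$ of excess zero with $g(\omega)\ne0$. For $j<n$ we have $T_j\ne T_j^\circ$, so $W_j$ is not one-to-one. If the stratum of $W$ had codimension at most $n$, then each of these $W_j$ would lie on a wall $w_j$, and $W_n$ would lie in a chamber. Then $T_n=T_n^\circ$ and $\delta_j=\pm\delta(w_j)$, so Lemma \ref{lem:wall} would give $g(\omega)=0$.
\smallskip

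\noindent(2). For $1\le\beta<\beta'$, apply Stokes' theorem to the chain swept out by $tz$, $\beta\le t\le\beta'$. By \eqref{eq:decay} and the homogeneity of $E$,
\[
|Q_{\beta'}(z)-Q_\beta(z)|\le C'\int_\beta^\infty t^ne^{-tE(z)}\,dt\le C_z\,\beta^ne^{-\beta E(z)}\,.
\]
Here $C'$ depends only on bounds for the volume and the support of $z$, and $C_z=C'\int_0^\infty(1+t)^ne^{-tE(z)}dt$. So the limit $Q_\infty(z)$ exists and satisfies the estimate.

If $z=\partial\zeta$ with $\zeta$ in $\M\setminus\D$, then $Q_\beta(z)=\int_{\beta\zeta}\Omega\to0$ by \eqref{eq:decay}. Thus $Q_\infty$ is a cohomology class.
\smallskip

\noindent(3). A small translation makes $z$ generic and preserves its homology class. Then $Q_\infty(z)=\lambda J^c(z)$ by Theorem \ref{bigthm:chain}, and $J^c(z)\in\Lambda$ by \eqref{eq:comb}.
\end{proof}

\begin{rem}\label{rem:theta}
In Example \ref{ex:theta}, put $\alpha=\rho_{e_1}/(\rho_{e_1}+\rho_{e_2})$. Lemma \ref{lem:identities} gives $J_2=(1-\rho_{e_3})\,d\alpha\wedge d\rho_{v_1}\cdot a$. The map $(\rho_{e_3},\alpha,\rho_{v_1})$ is a diffeomorphism from $\M/\D$ to the open unit cube. So the integral of $dJ_2$ over $\M/\D$ is $\pm a$, and this is the value of $Q_\infty$ on a linking sphere.
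\end{rem}

\section{Robust weights}\label{sec:robust}

In this section $[p,q]$ is a gap. We first recall what is needed from \cite[\S\S5, 8]{CCK20}, where $X$ is assumed connected.

Let $\breve\M\subset\M$ be the set of good weights. A simplex $\sigma$ in $\breve\M$ is {\it small} if some $W_k$ is one-to-one at all of its points. Take the least such $k$, let $T_\sigma$ be the minimal tree of degree $k$ along $\sigma$, and put
\[
\tau(\sigma)=\bar C_0\oplus\cdots\oplus\bar C_{k-1}\oplus\R^{T_\sigma}\,.
\]
The augmented complex $\tau(\sigma)\to H$ is exact, and $\tau(\sigma')\subset\tau(\sigma)$ for each face $\sigma'$ of $\sigma$. The hypercurrent chain map assigns to each small $\ell$-simplex a linear map $\cJ(\sigma)\colon\bar C_0\to\tau(\sigma)_\ell$. It satisfies $\partial\cJ(\sigma)=\cJ(\partial\sigma)$ if $\ell>0$, and it lifts the quotient map to $H$ if $\ell=0$. The hypercurrent of a good protocol is obtained by pullback.

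The top dimensional strata of $\M\setminus\breve\M$ are the products of walls $D$. Such a stratum is {\it inessential} if the hypercurrent $H_p(X)\to H_q(X)$ of a small linking sphere is zero. The set $\check\M$ of {\it robust} weights is the union of $\breve\M$ and the inessential strata, and $\check\cJ_{p,q}$ extends the homological hypercurrent to $H_n(\check\M)$.

\begin{proof}[Proof of Theorem \ref{bigthm:gap}]
(1). For $j<n$ the image of $\delta_j$ lies in $Z_j=B_j$, on which every $P_L$ is the identity. So $g(\omega)=\delta_n\cdots\delta_0$, and the formula for $E$ follows.

Fix $W_j$. Any two chambers whose closures contain $W_j$ are joined by a path near $W_j$ which crosses only walls. By Lemma \ref{lem:greedy}, the operators $s_T-s_{T_j^\circ}$ with $T$ minimal therefore span the same space as the $\delta(w)$ with $W_j\in\bar w$. By multilinearity, $E(W)=0$ if and only if $\lambda\delta(D)\ne0$ for some $D$ whose closure contains $W$.
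\smallskip

\noindent(2). We have $\Omega=\lambda\,ds_n\wedge\cdots\wedge ds_0$ and $Q_\beta(\partial\zeta)=\int_\zeta\Omega^\beta$. The proof of Theorem \ref{bigthm:chain} applies to this integral, with $n+1$ factors $ds_j^\beta$. The crossings are now the points where $\zeta$ meets the strata $D$, and each contributes $\lambda\delta(D)$ times its sign.
\smallskip

\noindent(3). The generic small simplices of dimension at most $n$ span a chain complex. Every class in $H_n(\breve\M)$ has a representative in it, by subdivision and translation. By Lemma \ref{lem:identities}, Stokes' theorem and Theorem \ref{bigthm:chain}, we have $\partial J^c(\sigma)=J^c(\partial\sigma)$ for $\ell>0$.

We claim that $J^c(\sigma)$ takes values in $\tau(\sigma)$. This is clear for $\ell<k$. For $\ell=k$ it follows from \eqref{eq:comb}. For $\ell>k$ there are no crossings, so $J^c(\sigma)=0$.

Regard $J^c(\sigma)$ as defined on $\bar C_0$, and put $F=J^c-\cJ$. On vertices, $F$ takes values in the kernel of the augmentation. By exactness and induction on $\ell$, there are maps $G(\sigma)\colon\bar C_0\to\tau(\sigma)_{\ell+1}$ with
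\[
\partial G(\sigma)=F(\sigma)-G(\partial\sigma)\,.
\]
For $\ell=n$ we have $G(\sigma)=0$. Hence $F(z)=G(\partial z)=0$ for every $n$-cycle $z$. This proves the first assertion.

Now let $\lambda$ be homological. By what we just proved and (2), the hypercurrent of a sphere linking $D$ is $\pm\lambda\delta(D)$. So (1) gives $\check\M\subset\M\setminus\D$. Both $Q_\infty$ and $\check\cJ_{p,q}$ extend the hypercurrent of $\breve\M$. They agree because $H_n(\breve\M)\to H_n(\check\M)$ is onto, by general position.
\end{proof}

\section{Proof of Theorems \ref{bigthm:domain} and \ref{bigthm:rate}}\label{sec:sharp}

Let $v\in\M$, and let $\psi$ be a smooth function supported in an oriented chart of $\Sigma$ with coordinates $x$. For $\gamma_t=\gamma+t\psi v$, Cartan's formula gives
\begin{equation}\label{eq:variation}
\frac d{dt}Q_\beta(\gamma_t)=\beta^{n+1}\int\psi(x)\;\Omega(\beta\gamma_t(x))\bigl(v,d\gamma(x)\bigr)\,dx\,.
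\end{equation}
Here a linear map $\R^n\to\M$, used as an argument of a form, stands for its $n$ columns. The derivatives of $\psi$ drop out because $\Omega$ is alternating.

\begin{proof}[Proof of Theorem \ref{bigthm:domain}]
By Theorem \ref{bigthm:quant}, (a) implies (b), (c) and (d); for (b), note that $C_z$ is uniform on a $C^1$-neighborhood. For the converses, assume $W:=\gamma(b_0)\in\D$, and take coordinates $x$ centered at $b_0$. Each of (b), (c) and (d) is an open condition in its topology. So we may perturb $\gamma$ in that topology before deriving a contradiction.
\medskip

\noindent{\it Condition {\rm(b)} fails.} After a small translation, $W$ lies in a stratum which is open in $\D$. Let $\cA$ be its linear span; it has codimension at least $n+1$. The $W$-minimal trees of a given degree have equal weights at every point of $\cA$, and so do the $W$-minimal co-trees.

For small $V$, only these trees and co-trees compete in the definition of $E(W+V)$. So $E(W+V)$ is a continuous, positively homogeneous function of the class of $V$ in $\M/\cA$, which vanishes only at zero. Hence, for some $\kappa>0$,
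\begin{equation}\label{eq:cone}
E(W+V)\ge\kappa\dist(V,\cA)\qquad\text{for small }V\,.
\end{equation}
Likewise, only these trees and co-trees survive when we form $\Omega_W$ from \eqref{eq:kirchhoffO}. So the coefficients of $\Omega_W$ are functions on $\M/\cA$. They decay exponentially there, by \eqref{eq:decay} and \eqref{eq:cone}.

Perturb $\gamma$, keeping $\gamma(b_0)$ fixed, so that $\Gamma=d\gamma(0)$ is injective modulo $\cA$. Let $\chi$ be a bump function with small support and $\chi(0)=1$. Fix $V,v\in\M$, and put $\gamma_{\beta,t}=\gamma+\beta^{-1}(V+t\chi v)$. Substitute $x=y/\beta$ in \eqref{eq:variation}. For bounded $t$ the integrand is $O(e^{-\kappa'|y|})$ with $\kappa'>0$, by \eqref{eq:decay} and \eqref{eq:cone}. Dominated convergence gives
\[
Q_\beta(\gamma_{\beta,t})-Q_\beta(\gamma_{\beta,0})\longrightarrow\int_0^t\!\!\int_{\R^n}\Omega_W(V+t'v+\Gamma y)(v,\Gamma)\,dy\,dt'\,.
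\]
Suppose that (b) holds. The $Q_\beta$ are continuous and $\gamma_{\beta,t}\to\gamma$, so the left side tends to zero. Differentiating at $t=0$, we get
\[
\int_{\R^n}\Omega_W(V+\Gamma y)(v,\Gamma)\,dy=0\qquad\text{for all }V,v\,.
\]
The same holds for every $\Gamma'$ near $\Gamma$.

Let $\widehat\Omega(k)$, for $k\in(\M/\cA)^*$, be the coefficientwise Fourier transform of $\Omega_W$. It is real analytic, because of the exponential decay. By Fubini's theorem, $\widehat\Omega(k)(v,\Gamma')=0$ whenever $\Gamma'$ is near $\Gamma$ and $k\circ\Gamma'=0$.

Choose $k_0\ne0$ with $k_0\circ\Gamma=0$. For $k$ near $k_0$, these $\Gamma'$ form a nonempty open subset of $\hom(\R^n,\ker k)$, where $\ker k$ is taken in $\M$. So $\widehat\Omega(k)$ vanishes as soon as $n$ of its $n+1$ arguments lie in the hyperplane $\ker k$. This forces $\widehat\Omega(k)=0$. By analyticity $\Omega_W=0$, contrary to \eqref{eq:decay}.
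\medskip

\noindent{\it Condition {\rm(c)} fails.} After a $C^0$-small change, $\gamma$ has the constant value $W$ on a closed coordinate ball $\cB$. Let $\mathcal F$ be the Fr\'echet space of smooth maps $\Sigma\to\M$ which vanish outside $\cB$. For $f\in\mathcal F$ put
\[
q_\beta(f)=Q_\beta(\gamma+f)-Q_\beta(\gamma)=\lambda\int_{\cB}(\beta W+\beta f)^*J_n\,.
\]
Suppose that (c) holds. Then $\sup_{\beta\ge1}|q_\beta(f)|<\infty$ for all $f$ near zero. By Baire's theorem, there are a constant $R$ and a nonempty open set $\cO\subset\mathcal F$ such that $|q_\beta|\le R$ on $\cO$ for all $\beta\ge1$.

By rescaling, maps supported in the interior of $\cB$ are dense in $\mathcal F$. Choose such an $f_0\in\cO$, and a ball $\cB'\subset\cB$ disjoint from its support. Let $\eta$ be a primitive of $\Omega_W$. A map $f$ supported in $\cB'$ defines a sphere in $\M$ based at the origin. By Stokes' theorem on the cone over this sphere and \eqref{eq:decay},
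\[
q_\beta(f_0+f/\beta)-q_\beta(f_0)=\lambda\int_{\cB'}(\beta W+f)^*J_n\longrightarrow\int_{\cB'}f^*\eta\,.
\]
As $f_0+f/\beta\in\cO$ for large $\beta$, the limit has norm at most $2R$, for every such $f$.

But $d\eta\ne0$, so $\eta$ has nonzero integral over some small sphere. Join this sphere to the origin by a path and traverse it many times. This makes the limit arbitrarily large, a contradiction.
\medskip

\noindent{\it Condition {\rm(d)} fails if there is a gap.} By Theorem \ref{bigthm:gap}, after a small translation $W$ lies in a stratum $D$ with $\lambda\delta(D)\ne0$. Let $u_0,\dots,u_n$ be its defining functions, pulled back by $\gamma$. After a further perturbation, $u_{n-1},\dots,u_0$ are coordinates at $b_0$.

Choose $v\in\M_n$ on which the last defining function is $1$. Let $\chi$ be as above and let $r>0$ be small. By Stokes' theorem and Lemma \ref{lem:local}, $Q_\beta(\gamma+r\chi v)-Q_\beta(\gamma-r\chi v)$ equals, up to $o(1)$,
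\[
\lambda\delta(D)\int\Bigl[\phi_n\bigl(\beta(u_n+t\chi)\bigr)\Bigr]_{t=-r}^{t=r}\,d\phi_{n-1}(\beta u_{n-1})\wedge\cdots\wedge d\phi_0(\beta u_0)\,.
\]
The $n$-form tends to $\pm$ the unit point mass at $b_0$, and near $b_0$ the bracket tends uniformly to one. So the difference tends to $\pm\lambda\delta(D)\ne0$. This is incompatible with (d).
\end{proof}

\begin{lem}\label{lem:osc}
Assume that $E$ is finite. Let $\cO\subset C^\infty(\Sigma,\M)$ be open and let $\gamma\in\cO$. Then there are $\kappa,k>0$ such that, for all large $\beta$,
\[
\operatorname{diam}Q_\beta(\cO)\ge\kappa\,\beta^{-k}e^{-\beta E(\gamma)}\,.
\]
\end{lem}

\begin{proof}
Choose $b_0$ so that $W=\gamma(b_0)$ has $E(W)=E(\gamma)$, and take coordinates centered at $b_0$. Choose $V$ with $\Omega_W(V)\ne0$. Perturb $\gamma$ within $\cO$, keeping $\gamma(b_0)$ fixed, so that $\Gamma=d\gamma(0)$ satisfies $\Omega_W(V)(v,\Gamma)\ne0$ for some $v$. For a nonzero bump function $\chi\ge0$ supported close to the origin,
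\[
I=\int\chi(y)\,\Omega_W(V+\Gamma y)(v,\Gamma)\,dy\ne0\,.
\]
The set $\cO$ contains a $C^k$-ball about $\gamma$ for some $k\ge1$. So for large $\beta$ it contains the protocols
\[
\gamma_t(x)=\gamma(x)+\beta^{-1}V+t\beta^{-1}\chi(\beta x)v\,,\qquad0\le t\le\beta^{-k}\,.
\]
Substitute $x=y/\beta$ in \eqref{eq:variation}. By \eqref{eq:decay}, $e^{\beta E(W)}\frac d{dt}Q_\beta(\gamma_t)\to I$, uniformly in these $t$. Now integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:rate}]
(1). The protocols which avoid $\D$ form a dense open set $\mathcal G$. For an integer $m\ge1$, let $\mathcal G_m\subset\mathcal G$ be the relatively closed set defined by
\[
|Q_\beta(\gamma)-Q_\infty(\gamma)|\le e^{-\beta(E(\gamma)+1/m)}\qquad\text{for all }\beta\ge m\,.
\]
Suppose that it contains a neighborhood $\cO$ of some $\gamma$. Shrink $\cO$ so that $Q_\infty$ is constant and $E\ge E(\gamma)-1/(2m)$ on it. Then $\operatorname{diam}Q_\beta(\cO)\le2e^{-\beta(E(\gamma)+1/(2m))}$, contrary to Lemma \ref{lem:osc}. So each $\mathcal G_m$ is nowhere dense. On $\mathcal G\setminus\bigcup_m\mathcal G_m$ the upper limit is at least $-E(\gamma)$. Theorem \ref{bigthm:quant} gives the reverse inequality.
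\smallskip

\noindent(2). Write $\Omega$ over a common denominator. Inside the given open set, choose a closed ball, disjoint from $\D$, on which the distinct linear forms occurring in this expression take distinct values. On this ball $E$ agrees with a nonzero linear form $m$, and uniformly
\[
\Omega(\beta W)=e^{-\beta m(W)}(a+o(1))\,,
\]
where $a\ne0$ is a constant form. Since $\Omega_W=e^{-m}a$ is closed, $dm\wedge a=0$, and so $a$ is divisible by $dm$.

Choose an affine $(n+1)$-plane through the center of the ball on which $a$ does not vanish. Then $m$ is not constant on it. In this plane and inside the ball, take a convex body $\cB$ with smooth boundary, on which $m$ attains its minimum along an $n$-dimensional flat piece. Let $\gamma$ parametrize $\partial\cB$. Then $Q_\infty(\gamma)=0$, while
\[
Q_\beta(\gamma)=\beta^{n+1}\int_{\cB}e^{-\beta m}(a+o(1))\,.
\]
As $\cB$ contains a cone on the flat piece, the integral of $e^{-\beta m}$ over $\cB$ is at least a positive constant times $\beta^{-1}e^{-\beta E(\gamma)}$.
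\end{proof}

\section{Real analytic protocols}\label{sec:analytic}

We use the theorem of van den Dries and Miller \cite{DM} that the real field, with the exponential function and the restrictions of analytic functions to compact cubes, is o-minimal. We need two standard consequences \cite[ch.~3]{Dries}. In a definable family of discrete sets, the cardinalities are finite and uniformly bounded. A bounded definable function of one variable has a limit at infinity.

\begin{proof}[Proof of Theorem \ref{bigthm:analytic}]
Cover $\Sigma$ by finitely many closed cubes in oriented analytic charts. Taking successive differences, we obtain a partition of $\Sigma$ into definable subsets $S$ of these cubes. By \eqref{eq:kirchhoffJ}, $Q_\beta(\gamma)$ is a fixed linear combination of integrals
\[
\int_S\varrho_\beta(x)\det df_\beta(x)\,dx\,,
\]
where $\varrho_\beta=\varrho_\omega\circ\beta\gamma$ and $f_\beta=(\rho_{T_{n-1}},\dots,\rho_{T_0})\circ\beta\gamma$. These maps take values in $[0,1]$ and $[0,1]^n$, and they are definable jointly in $(\beta,x)$.

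By the change of variables formula, the integral is $\int_{[0,1]^n}G(\beta,y)\,dy$, where
\[
G(\beta,y)=\sum\varrho_\beta(x)\sgn\det df_\beta(x)\,,
\]
the sum being over the $x\in S$ with $f_\beta(x)=y$ and $\det df_\beta(x)\ne0$. These points form a definable family of discrete sets. So their number is bounded, and $G$ is bounded and definable. Hence $G(\beta,y)$ converges for each $y$, and the integral converges by dominated convergence.

For the last assertion, take the $1$-skeleton of Example \ref{ex:theta}, with $p=0$ and $q=1$. Let $W(v_0)=x$ and $W(e_1)=y$, and let the other weights be zero. The coefficient of $e_1$ in $J_1$ is
\[
\frac1{1+2e^y}\;d\Bigl(\frac{e^x}{1+e^x}\Bigr)\,.
\]
Let $\gamma$ traverse the circle $(x-1)^2+(y+1)^2=2$ clockwise. Only the two points with $x=0$ contribute to the limit. The point $(0,-2)$ contributes $-1$. At the origin the circle is tangent to the diagonal, and rescaling gives the contribution
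\[
\int_0^\infty\frac{dt}{(1+2t)(1+t)^2}=2\log2-1\,.
\]
So the coefficient of $e_1$ in $Q_\beta(\gamma)$ tends to $2\log2-2$.
\end{proof}

\end{document}
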